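\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\title{Failure of Yau's lower bound for nodal sets\\ on sub-Riemannian manifolds}
\author{Claude}
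\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Logunov's theorem, the nodal set of a Laplace eigenfunction on a closed Riemannian manifold has measure at least $c\sqrt\lambda$. We show that this fails for sub-Laplacians. For all $s\ge2$ and $N\ge1$ we construct a smooth compact equiregular sub-Riemannian manifold of step $s$ on which the sub-Laplacian of Popp's volume has infinitely many eigenfunctions whose nodal sets have intrinsic codimension-one Hausdorff measure at most $\lambda^{-N}$. The construction also yields a sub-Laplacian whose eigenfunctions approximate every measurable function almost everywhere, and whose nodal sets approximate the boundary of every smooth domain together with its horizontal surface measure.
\end{abstract}

\section{Introduction}
\footnotetext[0]{{\bf 2020 Mathematics Subject Classification.} Primary 58J50; Secondary 53C17, 35H20, 35B05.
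{\bf Key words and phrases.} sub-Laplacian, Popp's volume, eigenfunction, nodal set, Yau's conjecture.}

A basic question in spectral geometry is how much a high-energy eigenfunction must oscillate. For a closed Riemannian manifold $\mathcal M$, Yau \cite{yau} conjectured that the nodal set $Z(\vp)=\{\vp=0\}$ of a Laplace eigenfunction with eigenvalue $\lambda$ satisfies
\[
c\sqrt\lambda\le \cH^{\dim\mathcal M-1}(Z(\vp))\le C\sqrt\lambda .
\]
Donnelly and Fefferman \cite{df} proved this for real-analytic metrics. For smooth metrics the upper bound has recently been disproved \cite{oa1,oa2}. The lower bound always holds, by Br\"uning \cite{br} on surfaces and by Logunov \cite{lo} in every dimension.

Much of classical spectral geometry has been carried over to compact equiregular sub-Riemannian manifolds, where Popp's volume gives a canonical sub-Laplacian. Weyl's law holds with the Hausdorff dimension $Q$ in place of the dimension \cite{me,cht}. Inahama \cite{in} extended the spectral embedding of \cite{bbg} and showed that the eigenvalues and eigenfunctions together determine the manifold. The study of nodal sets was begun by Eswarathasan and Letrouit \cite{el}; see also \cite{fh,ss}. They proved that $Z(\vp)$ meets every sub-Riemannian ball of radius $C\lambda^{-1/2}$, exactly as in the Riemannian case. On the basis of Heisenberg examples, they put forward
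\begin{equation}\label{eq.EL}
c\sqrt\lambda\le\cH^{Q-1}(Z(\vp))\le C\lambda^{s/2}
\end{equation}
as the best form of Yau's conjecture that one can expect in step $s$. Here $\cH^{Q-1}$ refers to the sub-Riemannian distance. To our knowledge, it has been unknown whether the lower bound in \eqref{eq.EL} holds for $s\ge2$.

We prove two theorems. The first (Theorem \ref{thm.main}) says that the lower bound fails in every step $s\ge2$, and by an arbitrary power. For each $N$ there is one smooth compact equiregular manifold on which infinitely many eigenfunctions of the Popp sub-Laplacian satisfy
\[
\cH^{Q-1}(Z(\vp))\le\lambda^{-N}.
\]
Thus the nodal measure can tend to zero while the nodal set becomes dense. Decay faster than every power is impossible (Remark \ref{rem.lower}). The second (Theorem \ref{thm.univ}) says that there is no restriction at all on the macroscopic shape of eigenfunctions. For a suitable smooth volume on a product of contact tori, every measurable function is an almost everywhere limit of eigenfunctions, and the boundary of every smooth domain is a limit of nodal sets, with convergence of the horizontal surface measures.

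Here is the idea. We work with a fixed sub-Laplacian $L$ plus a potential $V$. A function close to $1$ can solve $(L+V-\lambda)v=f$ if $f$ consists of very many small sinks, as in the homogenization of perforated domains \cite{cm}. If $u$ solves the same equation and is far larger than $f$ on $\supp f$, then $u$ is an eigenfunction for the nearby potential $V-f/u$. We therefore add to $v$ an approximate eigenfunction which is huge at every sink and negligible outside a set of tiny shadow.

This is where the geometry enters. On a product of contact manifolds there are solutions which decay like $e^{-k^2|y|^2}$ in one factor, but only like $e^{-k|x|}$ in the others. They are of the kind used by Baouendi and Goulaouic \cite{bg} to disprove analytic hypoellipticity. We use them as wires. A chain of finer and finer wires, each fed by the previous one, carries a large amplitude to all the sinks. A Baire argument then gives infinitely many eigenfunctions for one potential, and a ground state transform removes the potential. Correcting an approximate solution by a small change of coefficients is a classical device in counterexamples to unique continuation \cite{pl,ba}. Generic simplicity for sub-Laplacians with potentials, a variant of which we need, is studied in \cite{ch}.

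Our manifolds have very large dimension, which we do not try to lower. The proof says nothing about real-analytic structures or about contact structures.

Section 2 introduces the model and lists the known estimates that we use. Section 3 contains the preparatory lemmas and states the key result on wires, Proposition \ref{prop.key}. In Section 4 we construct one eigenfunction with a prescribed shape, and in Section 5 we deduce the main theorems. Proposition \ref{prop.key} is proved in the Appendix.

\section{Setting}

Let $(M,\cD,g)$ be a compact connected equiregular sub-Riemannian manifold without boundary; see \cite{abb}. We write $d$ for its distance, $B(q,r)$ for its balls and $Q$ for its Hausdorff dimension. A smooth volume $\mu$ satisfies $\mu(B(q,r))\asymp r^Q$ for $r\le1$ and defines the non-negative sub-Laplacian $\Delta_\mu=(\nabla^{\cD})^*\nabla^{\cD}$.

We call a real smooth function $u$ \emph{regular} if $du\ne0$ on $Z(u)$. Its \emph{horizontal surface measure} is the weak limit
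\[
\cA_u=\lim_{t\searrow0}\frac1{2t}\mathbf 1_{\{|u|<t\}}|\nabla^{\cD}u|\,\mu ,
\]
and $\cA(u)$ denotes the total mass. This is the horizontal perimeter measure of $\{u>0\}$. Regularity is an open condition in $C^1$, and $\cA(u)$ is continuous in $C^1$ at regular functions.

We now fix the model. Let $J\ge3$ be an integer and put $n=100J$. Let $\T=\R/2\pi\Z$ and $e(t)=(\cos t,\sin t)$. On $P=\T^n\times(\T^2)^n$, with coordinates $(y,w)$, declare the fields
\[
\frac{\partial}{\partial y^a},\qquad e(y^a)\cdot\nabla_{w^a}\qquad(1\le a\le n)
\]
to be an orthonormal horizontal frame. Thus $P$ is a product of $n$ contact $3$-tori. Unless otherwise stated, from now on
\[
M=P_0\times\dots\times P_J,\qquad q=(q_0,\dots,q_J),\qquad q_j=(y_j,w_j),
\]
where each $P_j$ is a copy of $P$. We write $X=(X_i)$ for the whole frame and $L=-\sum X_i^2$. The structure has step two. Its Popp volume is a constant multiple of Lebesgue measure $dq$, and $L$ is the corresponding sub-Laplacian. Lebesgue measure is used for $|\cdot|$, for $L^p$-norms and for $\cA$. We have $d(q,q')\le C|q-q'|^{1/2}$, and translations in the $y$-variables are horizontal.

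We use three known facts, for $M$ and for its partial products. First, by \cite{jsc}, the heat kernel of $L$ satisfies, for $0<t\le1$,
\begin{equation}\label{eq.heat}
p_t(q,q')+\sqrt t\,|X_qp_t(q,q')|\le Ct^{-Q/2}e^{-cd(q,q')^2/t},\qquad
p_t(q,q')\ge ct^{-Q/2}e^{-Cd(q,q')^2/t}.
\end{equation}
Hence $Xe^{-tL}$ has norm at most $C(1+t^{-1/2})$ on $L^1$ and on $L^\infty$ for all $t>0$. Writing $v=e^{-tL}v+\int_0^te^{-t'L}Lv\,dt'$, we get
\begin{equation}\label{eq.interp}
\|Xv\|_1\le C\bigl(t^{-1/2}\|v\|_1+t^{1/2}\|Lv\|_1\bigr),\qquad 0<t\le1 .
\end{equation}
Second, iterating the subelliptic estimate of \cite{ho} gives the following. For every $m$ there is $m'$ such that, if $V$ is smooth, $\lambda\ge1$, $v\in L^1$ and $(L+V-\lambda)v=f\in C^\infty$, then $v$ is smooth and
\begin{equation}\label{eq.sub}
\|v\|_{C^m}\le C\lambda^{m'}\bigl(\|v\|_1+\|f\|_{C^{m'}}\bigr).
\end{equation}
The constant is uniform for $V$ in a bounded subset of $C^\infty$. Third, if $|Lr|\le A(1+|r|)$ on $B(q,D)$, where $D\le1$ and $AD^2\le1$, then
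\begin{equation}\label{eq.moser}
|r(q)|\le C\Bigl(D^{-Q}\int_{B(q,D)}|r|+AD^2\Bigr).
\end{equation}
This is Moser's mean value inequality (see \cite{st} and \cite[Section 5.2]{sc}), applied to the non-negative subsolution $e^{-t/D^2}(|r|+AD^2)$ of the heat equation.

Finally we specify the potentials. Put $\Sigma=\{q\in M\mid y_0\in\{0,\pi\}^n\}$. Let $\cV$ be the closure of $C_c^\infty(M\setminus\Sigma;\R)$ in $C^\infty(M)$; it is a Fr\'echet space. Let $\cG$ be the Banach algebra of functions with
\[
\|u\|_{\cG}=\sum_\xi|\hat u(\xi)|\,e^{|\xi|^{1/2}}<\infty .
\]
We say that $u$ has \emph{vertical degree} at most $A$ if $\hat u(\xi)=0$ whenever the $w$-part of $\xi$ has length greater than $A$. Let $\cV_0$ consist of the real functions in $\cG\cap C_c^\infty(M\setminus\Sigma)$ of finite vertical degree. It is dense in $\cV$: convolve in $y$ with a compactly supported mollifier of Gevrey order $3/2$, and in $w$ with a Fej\'er kernel.

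\section{Preliminary lemmas}

\begin{lemma}\label{lem.haus}
On any compact equiregular sub-Riemannian manifold with a smooth volume, there is $C$ such that $\cH^{Q-1}(Z(u))\le C\cA(u)$ for every regular $u$.
\end{lemma}

\begin{proof}
If $d(q,Z(u))\le r$, integration along a shortest curve gives $|u(q)|\le r(|\nabla^{\cD}u(q)|+C_ur)$. Using $u$ as a local coordinate, we see that the points satisfying this inequality have volume $(2\cA(u)+o(1))r$ as $r\searrow0$. So a maximal $2r$-separated subset of $Z(u)$ has at most $C(\cA(u)+o(1))r^{1-Q}$ points. The balls of radius $2r$ about them cover $Z(u)$.
\end{proof}

\begin{lemma}\label{lem.simple}
Let $V\in\cV$, and let $u$ be a regular eigenfunction of $L+V$ with eigenvalue $\lambda$. There are $V_i\to V$ in $\cV$ such that $L+V_i$ has a simple eigenvalue $\lambda_i\to\lambda$ with an eigenfunction $u_i\to u$ in $C^1$.
\end{lemma}

\begin{proof}
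Let $\mathcal E$ be the real eigenspace of $\lambda$. Suppose that $\phi\in\mathcal E$ vanishes on $Z(u)\setminus\Sigma$. Since $\Sigma$ has codimension $n\ge2$, it vanishes on $Z(u)$, and so $\phi=vu$ with $v$ smooth. Then
\[
0=\int\phi\,(L+V-\lambda)\phi=\int u^2|Xv|^2,
\]
so $v$ is constant. Hence there are finitely many points $z_l\in Z(u)\setminus\Sigma$ such that the form $\sum_l\phi(z_l)^2$ on $\mathcal E$ has kernel $\R u$.

Approximate $\sum\delta_{z_l}$ by $W\in C_c^\infty(M\setminus\Sigma)$. The form $\int W\phi^2$ on $\mathcal E$ then has a simple lowest eigenvalue, with an eigenvector as close to $u$ as we wish. By analytic perturbation theory \cite[Chapter VII]{ka}, for small $t\neq0$ the operator $L+V+tW$ has a simple eigenvalue near $\lambda$, whose eigenfunction tends to this eigenvector in $L^2$ as $t\to0$. By \eqref{eq.sub} the convergence holds in $C^1$.
\end{proof}

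For the rest of this section we fix $V\in\cV_0$ and let $h$ be a large integer. The constants $c,C,c_m,C_m$ may depend on $J$ and $V$, but never on $h$. Put
\[
\ve_j=\exp\bigl(-h^{11}(\log h)^j\bigr),\qquad 0\le j\le J+1 .
\]
A function depending on $h$ is \emph{negligible} on a set if, for every $m$, its derivatives of order at most $m$ are bounded there by $C_m\exp(-c_mh^{12})$. If no set is mentioned, we mean $M$. Two properties will be used often: $h^C\ve_{j+1}\ve_j^{-C}\to0$ for every $C$, and a negligible function stays negligible when multiplied by $\ve_{J+1}^{-C}$.

The next proposition is the heart of the construction. Its proof is in the Appendix.

\begin{proposition}\label{prop.key}
For all large $h$ there are a number $\lambda\asymp h^{14}$, a real trigonometric polynomial $U$ of degree at most $\Lambda=h^{36J+63}$, real functions $f_1,\dots,f_J\in C_c^\infty(M\setminus\Sigma)$, a closed set $\cT$ and a finite set $\cP$ with the following properties.
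\begin{enumerate}
\item[\rm(i)] The function $(L+V-\lambda)U-\sum_jf_j$ is negligible. Moreover,
\[
\|U\|_{C^m}\le h^{C_m},\qquad \|f_j\|_{C^m}\le h^{C_m}\ve_j,\qquad U\ge\ve_{j-1}^2/2\ \text{ on }\supp f_j .
\]
\item[\rm(ii)] $U$ is negligible on $M\setminus\cT$. For each coordinate direction, the union of the coordinate circles in that direction which meet $\cT$ has measure at most $Ch^{1-n}$.
\item[\rm(iii)] $|U|\ge\ve_J^2/2$ on $\cP$, the Euclidean distance from $\cP$ to $\Sigma$ is at least $h^{-C}$, and
\[
\sup_Md(\cdot,\cP)\le Ch^{-8},\qquad \int_Md(\cdot,\cP)\le Ch^{-4J}.
\]
\end{enumerate}
\end{proposition}

For $z\in\cP$ choose a smooth probability density $\chi_z$, supported in the Euclidean ball of radius $\ve_J^3$ about $z$, with $\|\chi_z\|_{C^m}\le\ve_J^{-C_m}$. Its support lies in $B(z,\ve_J)\setminus\Sigma$, and $|U|\ge\ve_J^2/4$ there. A real linear combination of the $\chi_z$ will be called a \emph{sink}.

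Since $\cP$ is denser than the wavelength $\lambda^{-1/2}\asymp h^{-7}$, every equation can be solved modulo a sink, wherever $\lambda$ lies relative to the spectrum.

\begin{lemma}\label{lem.solve}
Let $\cP'\subset\cP$ satisfy $\sup d(\cdot,\cP')\le Ch^{-8}$, and let $\Gamma\in C^\infty(M;\R)$. There are a real smooth function $r$ and a sink $\sigma$, involving only points of $\cP'$, such that $(L+V-\lambda)r=\Gamma-\sigma$ and
\begin{gather*}
\|r\|_1\le Ch^{-7}\|\Gamma\|_\infty\int_M\bigl(d(\cdot,\cP')+\ve_J\bigr),\qquad \|Lr\|_1\le C\|\Gamma\|_\infty,\\
\|r\|_{C^m}+\|\sigma\|_{C^m}\le\ve_J^{-C_m}\|\Gamma\|_{C^{m'}} .
\end{gather*}
Here $m'$ depends only on $m$ and $J$.
\end{lemma}

\begin{proof}
Partition $M$ into Borel sets $Y_z$, $z\in\cP'$, by assigning to each point a nearest point of $\cP'$. Put
\[
Sf=\sum_{z\in\cP'}\chi_z\int_{Y_z}f,\qquad K=(L+\lambda)^{-1}(1-S).
\]
The operator $S$ moves the mass at $q$ by a distance at most $\delta(q)=d(q,\cP')+\ve_J$. Thus $|\int\phi\,(1-S)f|\le\|X\phi\|_\infty\int\delta|f|$. By \eqref{eq.heat}, $X(L+\lambda)^{-1}$ has norm at most $C\lambda^{-1/2}$ on $L^\infty$. By duality,
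\[
\|Kf\|_1\le Ch^{-7}\int\delta|f| .
\]
In particular $K(2\lambda-V)$ has norm at most $C/h$ on $L^1$. So there is a unique $r\in L^1$ with
\begin{equation}\label{eq.fix}
r=Kf,\qquad f=\Gamma+(2\lambda-V)r,
\end{equation}
and $\|r\|_1\le2\|K\Gamma\|_1$. This gives the first estimate, and also $\lambda\|r\|_1+\|f\|_1\le C\|\Gamma\|_\infty$. Applying $L+\lambda$ to \eqref{eq.fix}, we obtain the equation with $\sigma=Sf$. Since $\|\sigma\|_1\le\|f\|_1$ and $\|\sigma\|_{C^m}\le\ve_J^{-C_m}\|f\|_1$, the other estimates follow from the equation and \eqref{eq.sub}.
\end{proof}

We also need solutions modulo sinks which have no common zero.

\begin{lemma}\label{lem.pair}
There are real smooth functions $b_1,b_2$ with $|b_1|+|b_2|\ge1/2$ on $M$ such that, for $b=b_1,b_2$, the function $(L+V-\lambda)b$ is a sink, both this sink and $b$ have $C^m$-norm at most $\ve_J^{-C_m}$, and
\[
\|b\|_1\le C,\qquad\|Xb\|_1\le Ch^7,\qquad\int\frac{|Xb|^2}{(1+|b|)^2}\le Ch^{14}.
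\]
\end{lemma}

\begin{proof}
Let $D=Ch^{-8}$ be the upper bound for $d(\cdot,\cP)$, and take a maximal $100D$-separated subset of $M$. For each of its points $x$, choose a point of $\cP$ within $D$ of $x$, and a point of $\cP$ within $D$ of some point at distance $10D$ from $x$. This gives two $111D$-dense sets $\cP_1,\cP_2\subset\cP$ at distance at least $8D$ from each other. Put $b_l=1+r$, where $r$ comes from Lemma \ref{lem.solve} with $\cP'=\cP_l$ and $\Gamma=\lambda-V$.

Then $\|b_l\|_1\le C$ and $\|Lb_l\|_1\le C\lambda$. The bound on $\|Xb_l\|_1$ follows from \eqref{eq.interp} with $t=1/\lambda$. The last integral equals $\int b_l(1+|b_l|)^{-1}Lb_l$, so it is at most $C\lambda$; this test function is borrowed from \cite{boga}.

It remains to prove the pointwise bound. Put $\|f\|_*=\sup_qD^{-Q}\int_{B(q,D)}|f|$. Since $S$ moves mass by at most $CD$, we have $\|Sf\|_*\le C\|f\|_*$. The Gaussian bound gives $\|e^{-tL}f\|_*\le C\|f\|_*$ for $t\le D^2$. For $D^2\le t\le1$, the gradient bound in \eqref{eq.heat} and the symmetry of $p_t$ give
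\[
|e^{-tL}(1-S)f(q)|\le\frac{CD}{\sqrt t}\int t^{-Q/2}e^{-cd(q,q')^2/t}|f(q')|\,dq'\le\frac{CD}{\sqrt t}\|f\|_* .
\]
For $t>1$ the bound at $t=1$ persists. Integrating against $e^{-\lambda t}dt$, we find $\|Kf\|_*\le CD\lambda^{-1/2}\|f\|_*$. So \eqref{eq.fix} yields $\|r\|_*\le CD\lambda^{1/2}\le C/h$.

Every $q$ is at distance at least $4D$ from $\cP_1$ or from $\cP_2$, say from $\cP_l$. Then $(L+V-\lambda)b_l=0$ on $B(q,D)$, and so $|Lr|\le2\lambda(1+|r|)$ there. By \eqref{eq.moser}, $|b_l(q)-1|\le C/h$.
\end{proof}

\section{Eigenfunctions with a prescribed shape}

In this section the constants may also depend on $F$ and $\eta$ below.

\begin{proposition}\label{prop.one}
Let $V\in\cV_0$ and let $F$ be regular. Let $0<\eta\le1/10$ be so small that $F-t$ is regular for $|t|\le2\eta$. For all large $h$ there are a real $W_h\in C_c^\infty(M\setminus\Sigma)$ and a regular function $u_h$ with
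\[
(L+V+W_h)u_h=\lambda u_h,\qquad\lambda\asymp h^{14},
\]
such that $W_h\to0$ in $C^\infty$ as $h\to\infty$, and
\begin{gather}
\bigl|\{|u_h-F|>\eta(\|F\|_\infty+2)\}\bigr|\le Ch^{-J},\label{eq.close}\\
\limsup_{h\to\infty}\cA(u_h)\le\frac{1+\eta}{1-\eta}\sup_{|t|\le2\eta}\cA(F-t)\qquad\text{if }J\ge12 .\label{eq.area}
\end{gather}
If $F\equiv1$, then $\cA(u_h)\le Ch^{11-J}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of eigenfunctions.}
Put $\ve=\ve_{J+1}$ and $\tau=h^{-J}$. We apply Lemma \ref{lem.solve} three times with $\cP'=\cP$. The choice $\Gamma=\sum f_j-(L+V-\lambda)U$ gives a negligible function $r_0$ and a negligible sink. The choices $\Gamma=(\lambda-V-L)F$ and $\Gamma=\lambda-V$ give functions $r_1$ and $r_2$. By Proposition \ref{prop.key}(iii), and by \eqref{eq.interp} with $t=h^{-7-4J}$,
\begin{equation}\label{eq.r}
\|r_l\|_1\le Ch^{7-4J},\qquad\|Xr_l\|_1\le Ch^{11-2J}\qquad(l=1,2).
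\end{equation}
Set
\[
a_0=(U+r_0)/\ve,\quad a_1=F+r_1,\quad a_2=1+r_2,\quad a_3=\tau b_1,\quad a_4=\tau b_2,
\]
and, for $c\in[-\eta,\eta]^4$,
\[
u^c=a_0+a_1+\sum_{l=1}^4c_la_l .
\]
Then $(L+V-\lambda)(\ve u^c)=\sum_jf_j+\sigma^c$ for a sink $\sigma^c$, and
\[
\|\sigma^c\|_{C^m}+\|\ve u^c-U\|_{C^m}\le\ve\,\ve_J^{-C_m}.
\]
Hence $\|\ve u^c\|_{C^m}\le h^{C_m}$. Also $|\ve u^c|\ge\ve_{j-1}^2/4$ on $\supp f_j$, and $|\ve u^c|\ge\ve_J^2/8$ on $\supp\sigma^c$. Therefore
\[
W^c=-\frac{\sum_jf_j+\sigma^c}{\ve u^c},
\]
extended by zero, belongs to $C_c^\infty(M\setminus\Sigma)$, and $(L+V+W^c)u^c=\lambda u^c$. The quotient rule gives
\[
\|W^c\|_{C^m}\le h^{C_m}\sum_{j=1}^{J+1}\ve_j\ve_{j-1}^{-C_m}\longrightarrow0,
\]
uniformly in $c$.

The function $u^c-F-c_1F-c_2-a_0$ has $L^1$-norm at most $Ch^{-J}$, and $a_0$ is negligible outside $\cT$. So \eqref{eq.close} holds for every $u^c$. It remains to choose $c$.

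\emph{Step 2: averaging the area.}
Let $c_1,\dots,c_4$ be independent random variables with a smooth density $\zeta$ supported in $[-\eta,\eta]$. Put $R=\sum_{l=1}^4|a_l|$. By Lemma \ref{lem.pair}, $R\ge\tau/2$. So $(q,c)\mapsto u^c(q)$ is a submersion, and $u^c$ is almost surely regular by Sard's theorem.

For fixed $q$, the random variable $u^c(q)$ has a continuous density bounded by $C/R(q)$. Let $\varrho(q)$ be its value at $0$. It vanishes unless $|a_0(q)|\le2R(q)$, and hence
\begin{equation}\label{eq.dens}
\varrho\le\frac{C}{R+|a_0|}.
\end{equation}
The definition of $\cA$, Fatou's lemma and bounded convergence give the Kac--Rice type bound
\begin{equation}\label{eq.KR}
\E\,\cA(u^c)\le\int\Bigl((1+\eta)|XF|+|Xa_0|+2|Xr_1|+|Xr_2|+\tau|Xb_1|+\tau|Xb_2|\Bigr)\varrho .
\end{equation}
We show that all the terms but the first contribute at most $Ch^{11-J}$.

For $r_1$ and $r_2$ this follows from \eqref{eq.r} and $\varrho\le C/\tau$.

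For $b=b_1,b_2$, let $Y=\{|r_2|>1/2\}$, so that $|Y|\le Ch^{7-4J}$. Outside $Y$ we have $R\ge1/2$. Everywhere we have $R\ge\tau(1+|b|)/3$. By Lemma \ref{lem.pair} and the Cauchy--Schwarz inequality,
\[
\int\tau|Xb|\varrho\le C\tau\|Xb\|_1+C\int_Y\frac{|Xb|}{1+|b|}\le Ch^{7-J}+Ch^7|Y|^{1/2}\le Ch^{11-J}.
\]

For $a_0$, we use \eqref{eq.dens} and the negligibility of $r_0$ on $M$ and of $U$ outside $\cT$:
\[
\int|Xa_0|\varrho\le C\sum_\partial\int_{\cT}\frac{|\partial U|}{\tau\ve+|U|}+Ce^{-ch^{12}} .
\]
Here $\partial$ runs over the coordinate derivatives. A coordinate circle in the direction of $\partial$ splits into at most $2\Lambda$ arcs on which $U$ is monotone. The integral over each arc is at most $2\log(1+\|U\|_\infty/(\tau\ve))\le h^{12}$. By Proposition \ref{prop.key}(ii), the sum is at most $C\Lambda h^{13-n}\le Ch^{-J}$. This is where the choice $n=100J$ is used.

We now choose $c$ such that $u^c$ is regular and $\cA(u^c)\le\E\,\cA(u^c)$, and put $u_h=u^c$, $W_h=W^c$. If $F\equiv1$, the first term in \eqref{eq.KR} vanishes and we are done.

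\emph{Step 3: the first term.}
The set $Y$ contributes at most $C|Y|/\tau\to0$ to $\int|XF|\varrho$, and $\varrho$ is uniformly bounded outside $Y$. The number $\varrho(q)$ is a continuous function of $(a_0,\dots,a_4)(q)$ where $a_2(q)\ne0$. As $h\to\infty$, this vector tends to $(0,F,1,0,0)$ in measure. By bounded convergence and the coarea formula,
\[
\int|XF|\varrho\longrightarrow\E\int|XF|\,\zeta(-(1+c_1)F)=\E\int_\R\cA(F-t)\,\zeta(-(1+c_1)t)\,dt .
\]
The right side is at most $(1-\eta)^{-1}\sup_{|t|\le2\eta}\cA(F-t)$. This proves \eqref{eq.area}.
\end{proof}

\section{Failure of the lower bound}

We first obtain infinitely many eigenfunctions for a single potential.

\begin{proposition}\label{prop.baire}
Let $N\ge1$ be an integer and $J=14N+39$. For every $V$ in a residual subset of $\cV$, the operator $L+V$ has the following properties.
\begin{enumerate}
\item[\rm(i)] There are regular eigenfunctions $u_i$, with eigenvalues $\lambda_i\to\infty$, such that
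\[
\cA(u_i)+|\{u_i\le0\}|<\lambda_i^{-N-1}.
\]
\item[\rm(ii)] For every regular $F$ there are regular eigenfunctions $u_i$, with eigenvalues tending to infinity, such that $u_i\to F$ in measure and $\cA_{u_i}\to\cA_F$ weakly.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal O_m$ be the set of $V\in\cV$ for which $L+V$ has a simple eigenvalue $\lambda>m$ with a regular eigenfunction $u$ satisfying the inequality in (i). For regular $F$, define $\mathcal O_{m,F}$ in the same way, using instead the inequalities
\[
\int\min(1,|u-F|)<\frac1m,\qquad\cA(u)<\cA(F)+\frac1m .
\]
A simple eigenvalue and its eigenfunction depend continuously on $V$, the latter in $C^1$ by \eqref{eq.sub}. All the conditions are stable under such changes, so these sets are open.

They are also dense. Given $V\in\cV_0$, apply Proposition \ref{prop.one} with $h$ large, and then Lemma \ref{lem.simple}. For $\mathcal O_m$ take $F\equiv1$ and $\eta=1/10$, and note that $h^{11-J}\asymp\lambda^{-N-2}$. For $\mathcal O_{m,F}$ take $\eta$ small.

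Let $F$ run through a countable $C^1$-dense set of regular functions, and intersect all these sets. By Baire's theorem the intersection is residual, and (i) holds on it. For an arbitrary regular $F$, a diagonal choice gives $u_i\to F$ in measure with $\limsup\cA(u_i)\le\cA(F)$. Since $|Z(F)|=0$, we have $\mathbf 1_{\{u_i>0\}}\to\mathbf 1_{\{F>0\}}$ in $L^1$. Lower semicontinuity of the perimeter gives $\liminf\cA_{u_i}(O)\ge\cA_F(O)$ for every open set $O$. Together with the bound on the total mass, this implies weak convergence.
\end{proof}

We can now state and prove the main results.

\begin{theorem}\label{thm.main}
Let $s\ge2$ and $N\ge1$ be integers. There is a smooth compact connected equiregular sub-Riemannian manifold of step $s$, without boundary, with the following property. If $\mu$ is its Popp volume and $Q$ its Hausdorff dimension, then there are regular functions $\vp_i$ with $\Delta_\mu\vp_i=\lambda_i\vp_i$ and $\lambda_i\to\infty$ such that
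\[
\cH^{Q-1}(Z(\vp_i))\le\lambda_i^{-N},\qquad\mu(\{\vp_i\le0\})\le\lambda_i^{-N}.
\]
For $s=2$ the manifold is a torus, and the metric can be taken arbitrarily close in $C^\infty$ to a locally homogeneous real-analytic one.
\end{theorem}

\begin{proof}
Take $V$ as in Proposition \ref{prop.baire}. Let $\lambda_0$ be the lowest eigenvalue of $L+V$. By \eqref{eq.heat} the semigroup $e^{-t(L+V)}$ has a strictly positive kernel, so $\lambda_0$ is simple and has a smooth eigenfunction $\phi_0>0$. We normalize it by $\int\phi_0^2=|M|$. For the volume $\mu_0=\phi_0^2\,dq$ on $M$ we have
\begin{equation}\label{eq.ground}
\Delta_{\mu_0}=\phi_0^{-1}(L+V-\lambda_0)\phi_0 .
\end{equation}
Thus $\vp_i=u_i/\phi_0$ is an eigenfunction of $\Delta_{\mu_0}$, with the same sign as $u_i$ and with eigenvalue shifted by $-\lambda_0$.

To make the volume canonical, consider $M\times\T$, with extra coordinate $x$ and orthonormal frame $(X,\phi_0^{-2}\partial_x)$. The brackets of the last field with the others are horizontal. So the structure is equiregular of step two, and its nilpotentization is the orthogonal sum of that of $M$ and a line. Its Popp volume is therefore a constant multiple of $\phi_0^2\,dq\,dx$. On functions independent of $x$, its sub-Laplacian acts as $\Delta_{\mu_0}$.

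The horizontal area of $Z(u_i)\times\T$ is at most $C\cA(u_i)$. By Proposition \ref{prop.baire}(i) and Lemma \ref{lem.haus}, both quantities in the theorem are $O(\lambda_i^{-N-1})$, and we discard finitely many $i$. We may take $V$ arbitrarily small, and then $\phi_0$ is close to $1$ in $C^\infty$.

For $s>2$, take the product with a compact quotient of a Carnot group of step $s$. Popp's volume of the product is a constant multiple of the product volume, so the same functions are eigenfunctions and the same argument applies.
\end{proof}

\begin{theorem}\label{thm.univ}
On a product $M$ of contact $3$-tori there is a smooth volume $\mu$ whose sub-Laplacian has the following properties.
\begin{enumerate}
\item[\rm(i)] Every measurable function $M\to\R$ is the almost everywhere limit of a sequence of eigenfunctions.
\item[\rm(ii)] For every regular $F$ there are regular eigenfunctions $\vp_i$, with eigenvalues tending to infinity, such that $\vp_i\to F$ almost everywhere and the horizontal surface measures of $Z(\vp_i)$ converge weakly to that of $Z(F)$.
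\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mu=\mu_0$ as in \eqref{eq.ground}. Apply Proposition \ref{prop.baire}(ii) to $\phi_0F$, divide by $\phi_0$ and pass to a subsequence. Changing the volume multiplies all the surface measures by $\phi_0^2$, so (ii) follows. Regular functions are dense for convergence in measure, so (ii) implies (i).
\end{proof}

The eigenfunctions in Theorem \ref{thm.univ} are of course not normalized in $L^2$.

\begin{remark}\label{rem.lower}
On every compact equiregular manifold one has $\cH^{Q-1}(Z(\vp))\ge c\lambda^{(1-Q)/2}$ for $\lambda>0$. Hence the manifold in Theorem \ref{thm.main} must depend on $N$. Indeed, normalize $\max\vp=\|\vp\|_\infty=1$. The heat kernel gradient bound \cite{jsc} at time $1/\lambda$ gives $\|\nabla^{\cD}\vp\|_\infty\le C\sqrt\lambda$. So $\int\vp^-d\mu=\int\vp^+d\mu\ge c\lambda^{-Q/2}$, and both $\{\vp>0\}$ and $\{\vp<0\}$ have volume at least $c\lambda^{-Q/2}$. The claim follows from the isoperimetric inequality \cite{gn}, since the perimeter of an open set is at most a constant times the $\cH^{Q-1}$-measure of its boundary.
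\end{remark}

\appendix
\section{Appendix}

We prove Proposition \ref{prop.key}. The potential $V\in\cV_0$ is fixed and $h$ is a large integer. For $0\le j\le J$ put
\[
\ell_j=h^{-4j},\qquad\rho_j=\ell_j/h,\qquad k_j=h^{4j+7},\qquad T=h^{11}.
\]
The wires of level $j$ will have spacing $\ell_j$, thickness $\rho_j$ and decay rate $k_j$. The scales satisfy
\[
k_j\ell_{j-1}=T,\qquad(k_j\rho_j)^2=h^{12},\qquad\Lambda=k_J^9 .
\]
Thus a wire loses a factor $e^{-CT}$ along its length, but a much smaller factor $e^{-ch^{12}}$ across its width.

\subsection{Ground states and tame functions}

For $\alpha\ge1$, let $\kappa(\alpha)$ be the lowest eigenvalue of $H=-d^2/dx^2+\alpha^2\sin^2x$ on $\T$. Let $\psi>0$ be the ground state with maximum $1$; it is $\pi$-periodic.

\begin{lemma}\label{lem.1d}
With absolute constants, the following hold.
\begin{enumerate}
\item[\rm(i)] $\alpha/3\le\kappa(\alpha)\le C\alpha$, and $\kappa(\alpha')\ge\kappa(\alpha)-C|\alpha-\alpha'|$ for $\alpha'\ge1$.
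\item[\rm(ii)] $|\psi'|\le C\alpha$, and $\psi$ takes the value $1$ within $C\alpha^{-1/2}$ of each point of $\pi\Z$.
\item[\rm(iii)] $\|e^{-tH}\|_{L^\infty\to L^\infty}\le Ce^{-t\kappa(\alpha)}$ for $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding $\|\psi'+\alpha\sin x\cos x\,\psi\|_2^2\ge0$ gives $(1+2/\alpha)\kappa\ge\alpha$. A test function of width $\alpha^{-1/2}$ gives $\kappa\le C\alpha$. The function $\kappa$ is increasing, and $\kappa(\alpha')\ge(\alpha'/\alpha)^2\kappa(\alpha)$ for $\alpha'\le\alpha$. This proves (i).

For (ii), note that $|\psi''|\le C\alpha^2$, and that $\alpha^2\sin^2x\le\kappa$ at a maximum point of $\psi$.

Assertion (iii) is clear for $t\le2/\alpha$. Domination by the free heat kernel gives $\|e^{-H/\alpha}\|_{L^2\to L^\infty}\le C\alpha^{1/4}$. The Feynman--Kac formula, Jensen's inequality in time and the invariance of Lebesgue measure under Brownian motion give
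\[
\|e^{-H/\alpha}1\|_2^2=\int_\T e^{-2H/\alpha}1\le\int_\T e^{-2\alpha\sin^2x}dx\le C\alpha^{-1/2}.
\]
For $t>2/\alpha$, write $e^{-tH}1=e^{-H/\alpha}e^{-(t-2/\alpha)H}e^{-H/\alpha}1$ and use positivity.
\end{proof}

On functions $v(y)e^{i\nu\cdot w}$ with $\nu\in(\Z^2\setminus\{0\})^n$, the sub-Laplacian of $P$ acts as
\[
H_\nu=-\sum_a\partial_{y^a}^2+W_\nu,\qquad W_\nu(y)=\sum_a(\nu^a\cdot e(y^a))^2 .
\]
This is a sum of translates of the operators above, with $\alpha=|\nu^a|$. We write $\kappa_\nu=\sum_a\kappa(|\nu^a|)$ for its lowest eigenvalue and $\psi_\nu$ for the product of the ground states.

\begin{lemma}\label{lem.gev}
Let $u$ be smooth, of vertical degree at most $A\ge1$. If $(L-E)u=f$ with $0\le E\le A^2$, then
\[
\|u\|_{\cG}\le e^{C\sqrt A}\|u\|_2+CA^{-2}\|f\|_{\cG}.
\]
\end{lemma}

\begin{proof}
Define $\|\cdot\|_R$ like $\|\cdot\|_\cG$, but with the weight $\min(e^{|\xi|^{1/2}},R)$. Then $\|u\|_R<\infty$ and $\|vu\|_R\le\|v\|_\cG\|u\|_R$. Let $L^y$ be the flat Laplacian in all the $y$-variables. The operator $L-L^y$ involves only $w$-derivatives and has trigonometric polynomial coefficients. Hence $\|L^yu\|_R\le\|f\|_\cG+C_1A^2\|u\|_R$.

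The frequencies whose $y$-part has squared length at least $2C_1A^2$ therefore contribute at most $\frac12\|u\|_R+CA^{-2}\|f\|_\cG$ to $\|u\|_R$. The others have length at most $CA$ and contribute at most $e^{C\sqrt A}\|u\|_2$. Let $R\to\infty$.
\end{proof}

We call a function $u$, depending on $h$, \emph{tame} if $\|u\|_2\le h^C$ and $\|u\|_\cG\le\exp(Ck_J^4)$. A tame function differs from its Fourier truncation to $|\xi|\le\Lambda=k_J^9$ by a negligible function. Consequently $\|u\|_{C^m}\le h^{C_m}$. It is essential that the exponent of $h$ in $\Lambda$ is much smaller than $n$.

Put $\varsigma=k_J^{-3}$. By the Gagliardo--Nirenberg inequality on balls of radius $\varsigma$, we have:
\begin{equation}\label{eq.GN}
\parbox{0.82\textwidth}{a tame function whose $L^2$-norm on the Euclidean $\varsigma$-neighbourhood of a set is at most $Ce^{-ch^{12}}$ is negligible on that set.}
\end{equation}

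\subsection{Wires}

Let $I_j=(\pi\ell_j\Z\cap[0,\pi))^n$. For $\theta\in I_j$ choose $\omega=\omega(j,\theta)\in(\Z^2)^n$ with
\[
|\omega^a-k_j^2(\sin\theta^a,-\cos\theta^a)|\le1,
\]
so that $\omega^a\cdot e(x)=k_j^2\sin(\theta^a-x)+O(1)$ and $\kappa_\omega\asymp k_j^2$. Put
\[
\Psi_{j,\theta}(q_j)=\psi_\omega(y_j)\cos(\omega\cdot w_j),\qquad
\delta_\theta(y_j)=\max_a\dist(y_j^a,\theta^a+\pi\Z).
\]
The function $\Psi_{j,\theta}$ is an eigenfunction of $L$ with eigenvalue $\kappa_\omega$, and it is tame by Lemma \ref{lem.gev}. The set $I_0$ consists of the single point $0$. We define
\[
U_0=\Psi_{0,0},\qquad\lambda=\kappa_{\omega(0,0)}\asymp h^{14}.
\]

We localize by Agmon's method \cite{ag}. Fix $j$ and $\theta$, and write $k=k_j$, $\rho=\rho_j$. If $|\nu-\omega|\le Ch^{12}$, then $W_\nu\ge ck^4\rho^2$ on $\{\delta_\theta\ge\rho/4\}$, because $k^2\rho\ge h^{13}$. For a small constant $c_0$, the Lipschitz weight
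\[
\Phi(y_j)=c_0k^2\rho\min\bigl(\rho/4,(\delta_\theta(y_j)-\rho/4)^+\bigr)
\]
therefore satisfies
\begin{equation}\label{eq.agmon}
|\nabla\Phi|^2\le W_\nu/2\ \text{ for all such }\nu,\qquad\Phi=c_0h^{12}/4\ \text{ on }\{\delta_\theta\ge\rho/2\}.
\end{equation}
Testing $H_\omega\psi_\omega=\kappa_\omega\psi_\omega$ with $e^{2\Phi}\psi_\omega$ gives $\int(W_\omega/2-\kappa_\omega)e^{2\Phi}\psi_\omega^2\le0$. On $\{\delta_\theta\ge\rho/4\}$ we have $W_\omega\ge4\kappa_\omega$, and elsewhere $\Phi=0$. Hence $\|e^\Phi\psi_\omega\|_2\le C$. By \eqref{eq.GN}, $\Psi_{j,\theta}$ is negligible on $\{\delta_\theta\ge\rho_j\}$.

By a \emph{cube} in $M$, or in a partial product, we mean an open cube of the standard grid of mesh $\pi\varsigma$. There are at most $h^C$ cubes, and each has sub-Riemannian diameter at most $\ell_J$. No cube of $M$ meets $\Sigma$. For a cube $B$ with centre $z$, put
\[
\beta_B(x)=\prod_l\Bigl(\frac{1+\cos(x_l-z_l)}2\Bigr)^{k_J^8},
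\]
the product being over all coordinates. This is a non-negative tame trigonometric polynomial with $\int_B\beta_B\ge h^{-C}$. Choose $\chi_B\in C_c^\infty(B)$, equal to $1$ on the concentric cube of half the size, with $\|\chi_B\|_{C^m}\le h^{C_m}$. Since $k_J^8\varsigma^2=k_J^2$, the function $(1-\chi_B)\beta_B$ is negligible.

\begin{lemma}\label{lem.wire}
Let $1\le j\le J$ and $\theta\in I_j$. Write $q=(q',q_j,q'')$, with $q'\in M'=P_0\times\dots\times P_{j-1}$. Let $\cB$ be a non-empty family of cubes in $M'$, and put $f=\sum_{B\in\cB}\beta_B$. There is a real tame function $u$ on $M$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $(L+V-\lambda)u-f(q')\Psi_{j,\theta}(q_j)$ is negligible.
\item[\rm(ii)] $u$ is negligible on $\{\delta_\theta(y_j)\ge\rho_j\}$.
\item[\rm(iii)] If $d(q',\bigcup\cB)\le C_0\ell_{j-1}$ and $\Psi_{j,\theta}(q_j)\ge1/2$, then $u(q)\ge e^{-CT}$.
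\end{enumerate}
The constants do not depend on $\theta$ or $\cB$. The constant in {\rm(iii)} depends on $C_0$.
\end{lemma}

\begin{proof}
Write $k=k_j$, and put $E=\kappa_\omega-\lambda$. Since $k\ge T$, we have $E\asymp k^2\ge T^2$. Let $L'$ be the sub-Laplacian of $M'$, and for $E'>0$ let
\[
G_{E'}=(L'+E')^{-1}=\int_0^\infty e^{-tE'}e^{-tL'}dt .
\]
Put $v=G_Ef>0$ and define a Born series by
\[
u^{(0)}=v(q')\psi_\omega(y_j)e^{i\omega\cdot w_j},\qquad u^{(m)}=-(L-\lambda)^{-1}Vu^{(m-1)}\qquad(1\le m\le h^{12}).
\]
The inverse is taken on each Fourier mode in $w_j$. This makes sense for the following reason. Since $V$ has finite vertical degree, the $w_j$-frequencies $\nu$ of $Vu^{(m-1)}$ satisfy $|\nu-\omega|\le Cm$. For these, Lemma \ref{lem.1d}(i) gives
\[
\kappa_\nu-\lambda\ge E_m:=E-C_1m\ge3E/4 .
\]
We put $u=\operatorname{Re}\sum_{m=0}^{h^{12}}u^{(m)}$. Then
\[
(L+V-\lambda)u=f\Psi_{j,\theta}+V\operatorname{Re}u^{(h^{12})} .
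\]

\emph{Proof of {\rm(i)} and {\rm(ii)}.}
Let $\phi$ be a smooth function containing only the above $w_j$-frequencies. By \eqref{eq.agmon}, applied to each frequency,
\begin{align*}
\operatorname{Re}\langle e^{2\Phi}\phi,(L-\lambda)\phi\rangle
&=\|X(e^\Phi\phi)\|_2^2-\bigl\||\nabla\Phi|e^\Phi\phi\bigr\|_2^2-\lambda\|e^\Phi\phi\|_2^2\\
&\ge\tfrac12\|X(e^\Phi\phi)\|_2^2-\lambda\|e^\Phi\phi\|_2^2\ge ck^2\|e^\Phi\phi\|_2^2 .
\end{align*}
By induction, $\|e^\Phi u^{(m)}\|_2\le h^C(Ck^{-2})^m$.

All the $u^{(m)}$ have vertical degree at most $A=Ck_J^8$, and $(L-\lambda)u^{(0)}=f\psi_\omega e^{i\omega\cdot w_j}$ is tame. Lemma \ref{lem.gev} shows that $u^{(0)}$ is tame and that
\[
\|u^{(m)}\|_\cG\le\exp(Ck_J^4)+CA^{-2}\|V\|_\cG\|u^{(m-1)}\|_\cG .
\]
So the $u^{(m)}$ are tame, uniformly in $m$, and so is $u$. Now (i) and (ii) follow from the weighted estimate and \eqref{eq.GN}.

\emph{Proof of {\rm(iii)}.}
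For $\phi=\sum_\nu\phi_\nu(q',y_j,q'')e^{i\nu\cdot w_j}$ put
\[
[\phi](q')=\sum_\nu\sup_{y_j,q''}|\phi_\nu(q',y_j,q'')| .
\]
Then $[V\phi]\le C[\phi]$. On the frequency $\nu$, the semigroup $e^{-tL}$ is the tensor product of $e^{-tL'}$, of $e^{-tH_\nu}$, and of a Markov semigroup in $q''$. By Lemma \ref{lem.1d}(iii), $[u^{(m)}]\le CG_{E_m}[u^{(m-1)}]$. Since $[u^{(0)}]=v$ and $E_m$ decreases, we obtain
\[
[u^{(m)}]\le C^mG_{E_m}^{m+1}f\le(CT/E)^m\,G_{E_m-E/T}f .
\]
The second inequality follows from $G_{E'}^{m+1}=\int_0^\infty\frac{t^m}{m!}e^{-tE'}e^{-tL'}dt$ and $(tE/T)^m/m!\le e^{tE/T}$.

Let $q'$ be as in (iii), and put $t_0=\ell_{j-1}/k$. In the integral defining $v(q')$, keep only $t_0\le t\le2t_0$ and the nearest cube of $\cB$. The lower bound in \eqref{eq.heat} gives
\[
v(q')\ge h^{-C}\exp\bigl(-2Et_0-C\ell_{j-1}^2/t_0\bigr)\ge e^{-CT}.
\]
Also $G_{E/2}f\le h^C$. For $0\le a\le E/2$, H\"older's inequality in $t$ then yields
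\[
G_{E-a}f(q')\le v(q')^{1-2a/E}\bigl(G_{E/2}f(q')\bigr)^{2a/E}\le v(q')\,e^{CTa/E}.
\]
Take $a=C_1m+E/T$. Since $E\ge cT^2$, we find $[u^{(m)}](q')\le C(C/T)^mv(q')$. Summing over $m\ge1$,
\[
|u(q)-v(q')\Psi_{j,\theta}(q_j)|\le Cv(q')/T .
\]
Hence $u(q)\ge v(q')/4$, which proves (iii).
\end{proof}

\subsection{Proof of Proposition \ref{prop.key}}

Put
\[
\cT_j=\{q\in M\mid\dist(y_j^a,\pi\ell_j\Z)\le\rho_j\text{ for all }a\},\qquad\cT=\bigcup_{j=0}^J\cT_j .
\]
Define $\cT_j'$ like $\cT_j$, with $2\rho_j$ in place of $\rho_j$. Since $\rho_j/\ell_j=1/h$, we have $|\cT_j'|\le Ch^{-n}$. A coordinate circle meeting $\cT_j$ satisfies at least $n-1$ of the $n$ defining conditions, so $\cT$ has the shadow property stated in (ii). Put
\[
\Omega_0=\Omega_1=M,\qquad\Omega_j=M\setminus\bigcup_{l<j}\cT_l'\quad(2\le j\le J).
\]

Call a cube of $P_j$ a \emph{peak} if $\Psi_{j,\theta}\ge1/2$ on it for some $\theta\in I_j$. Such a cube lies in $\{\delta_\theta<\rho_j\}$, and therefore in $\{\delta_{\theta'}\ge\rho_j\}$ for all other $\theta'\in I_j$.

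Every point of $P_j$ is within $C\ell_j$ of a peak. Indeed, by Lemma \ref{lem.1d}(ii) we can move $y_j$ by at most $C\ell_j$ to a point where some $\psi_\omega$ equals $1$. We then move $w_j$ by at most $Ck_j^{-2}$, a sub-Riemannian distance of at most $C/k_j$, so that $\cos(\omega\cdot w_j)=1$. A cube whose closure contains the resulting point is a peak, because $\Psi_{j,\theta}$ has Lipschitz constant at most $Ck_j^2\ll1/\varsigma$.

\emph{The induction.}
We construct real tame functions $U_0,\dots,U_J$, with $U_j$ negligible outside $\cT_j$. Write $U_{\le j}=\sum_{l\le j}\ve_lU_l$. Let $\cB_j$ be the family of all cubes $B$ of $P_0\times\dots\times P_j$ such that
\[
U_{\le j}\ge\ve_j^2\quad\text{on }B\times P_{j+1}\times\dots\times P_J .
\]
We shall ensure that
\begin{equation}\label{eq.ind}
d\Bigl((q_0,\dots,q_j),\bigcup\cB_j\Bigr)\le C\ell_j\qquad\text{for all }q\in\Omega_j .
\end{equation}
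The function $U_0$ has been defined. Every peak of $P_0$ belongs to $\cB_0$, so \eqref{eq.ind} holds for $j=0$.

Suppose that \eqref{eq.ind} holds for $j-1$. For $\theta\in I_j$, let $u_\theta$ be given by Lemma \ref{lem.wire} with $\cB=\cB_{j-1}$. Put
\[
U_j=t_j\sum_{\theta\in I_j}u_\theta,
\]
where $t_j=1$ for $j\ne2$, and $t_2\in[1,2]$ is chosen below. This function is tame and negligible outside $\cT_j$. Let $B'$ be a cube of $P_0\times\dots\times P_{j-1}$ whose closure meets the projection of $\Omega_{j-1}$, and let $B''$ be a peak of $P_j$. By parts (ii) and (iii) of Lemma \ref{lem.wire},
\begin{equation}\label{eq.big}
\sum_\theta u_\theta\ge e^{-CT}\quad\text{on }B'\times B''\times P_{j+1}\times\dots\times P_J .
\end{equation}

To prove \eqref{eq.ind} for $j$, let $q\in\Omega_j\subset\Omega_{j-1}$, and take a peak $B''$ within $C\ell_j$ of $q_j$. If $j\ge2$, take $B'$ with $(q_0,\dots,q_{j-1})$ in its closure. Over $B'$ we are outside $\cT_0,\dots,\cT_{j-1}$, so $U_{\le j-1}$ is negligible there. If $j=1$, first move $w_0$ so that the cosine factor of $U_0$ equals $1$. This costs a distance of at most $C/k_0\le\ell_1$, and gives a cube $B'$ on which $U_0\ge0$. In both cases \eqref{eq.big} shows that $B'\times B''\in\cB_j$, since $\ve_je^{-CT}\gg\ve_j^2$. This proves \eqref{eq.ind}.

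\emph{The choice of $t_2$.}
We make this choice when $U_2$ is defined, before the later levels are constructed. Let $\mathcal Z$ be the set of centres of those cubes of $M$ whose $P_2$-factor is a peak. It is $C\ell_2$-dense in $M$ and has at most $h^C$ points. Since $\Omega_1=M$, the bound \eqref{eq.big} with $j=2$ holds at every $z\in\mathcal Z$. For each such $z$, the values of $t_2$ with $|U_{\le2}(z)|<\ve_2^2$ form an interval of length at most $2\ve_2e^{CT}$. The total length tends to zero. So we can choose $t_2\in[1,2]$ with $|U_{\le2}|\ge\ve_2^2$ on $\mathcal Z$.

\emph{Conclusion.}
Let $U$ be the Fourier truncation of $U_{\le J}$ to $|\xi|\le\Lambda$. It differs from $U_{\le J}$ by a negligible function. This completes the proof of (ii) and gives $\|U\|_{C^m}\le h^{C_m}$. Put
\[
f_j=\ve_jt_j\sum_{B\in\cB_{j-1}}\chi_B\beta_B\sum_{\theta\in I_j}\Psi_{j,\theta}.
\]
For large $h$ the potential $V$ vanishes on a neighbourhood of $\cT_0$, so $(L+V-\lambda)U_0=VU_0$ is negligible. Together with Lemma \ref{lem.wire}(i), this shows that $(L+V-\lambda)U-\sum f_j$ is negligible. Clearly $f_j\in C_c^\infty(M\setminus\Sigma)$ and $\|f_j\|_{C^m}\le h^{C_m}\ve_j$. On $\supp f_j$ we have $U\ge\ve_{j-1}^2-h^C\ve_j\ge\ve_{j-1}^2/2$, by the definition of $\cB_{j-1}$. This proves (i).

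Finally, let $\cP$ consist of $\mathcal Z$ and the centres of the cubes in $\cB_J$. On $\mathcal Z$ we have $|U|\ge\ve_2^2-h^C\ve_3\ge\ve_J^2$, since $J\ge3$. At the other points $U\ge\ve_J^2/2$. Centres of cubes are at Euclidean distance at least $\varsigma$ from $\Sigma$. The density of $\mathcal Z$ gives $d(\cdot,\cP)\le C\ell_2=Ch^{-8}$ everywhere. By \eqref{eq.ind}, $d(\cdot,\cP)\le C\ell_J$ on $\Omega_J$, and $|M\setminus\Omega_J|\le Ch^{-n}$. Hence $\int d(\cdot,\cP)\le Ch^{-4J}$. This proves (iii) and completes the proof of Proposition \ref{prop.key}. \qed

\begin{thebibliography}{99}\small
\bibitem{ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton Univ. Press, 1982.
\bibitem{abb} A. Agrachev, D. Barilari and U. Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge Univ. Press, 2019.
\bibitem{ba} H. Bahouri, Non prolongement unique des solutions d'op\'erateurs ``somme de carr\'es'', Ann. Inst. Fourier 36 (1986), no. 4, 137--155.
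\bibitem{bg} M. S. Baouendi and C. Goulaouic, Nonanalytic-hypoellipticity for some degenerate elliptic operators, Bull. Amer. Math. Soc. 78 (1972), 483--486.
\bibitem{bbg} P. B\'erard, G. Besson and S. Gallot, Embedding Riemannian manifolds by their heat kernel, Geom. Funct. Anal. 4 (1994), 373--398.
\bibitem{boga} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989), 149--169.
\bibitem{br} J. Br\"uning, \"Uber Knoten von Eigenfunktionen des Laplace-Beltrami-Operators, Math. Z. 158 (1978), 15--21.
\bibitem{ch} M. Chatzakou and B. Helffer, Generic simplicity for self-adjoint operators under bounded potential perturbations, arXiv:2605.31368.
\bibitem{cm} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the mathematical modelling of composite materials}, Birkh\"auser, 1997, 45--93.
\bibitem{cht} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat, Spectral asymptotics for sub-Riemannian Laplacians, arXiv:2212.02920.
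\bibitem{df} H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, Invent. Math. 93 (1988), 161--183.
\bibitem{el} S. Eswarathasan and C. Letrouit, Nodal sets of eigenfunctions of sub-Laplacians, arXiv:2301.11075.
\bibitem{fh} R. L. Frank and B. Helffer, On Courant and Pleijel theorems for sub-Riemannian Laplacians, arXiv:2402.13953.
\bibitem{gn} N. Garofalo and D.-M. Nhieu, Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces, Comm. Pure Appl. Math. 49 (1996), 1081--1144.
\bibitem{ho} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.
\bibitem{in} Y. Inahama, Sub-Riemannian spectral distance, arXiv:2606.12804.
\bibitem{jsc} D. Jerison and A. S\'anchez-Calle, Estimates for the heat kernel for a sum of squares of vector fields, Indiana Univ. Math. J. 35 (1986), 835--854.
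\bibitem{ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
\bibitem{lo} A. Logunov, Nodal sets of Laplace eigenfunctions: proof of Nadirashvili's conjecture and of the lower bound in Yau's conjecture, Ann. of Math. 187 (2018), 241--262.
\bibitem{me} G. M\'etivier, Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non elliptiques, Comm. Partial Differential Equations 1 (1976), 467--519.
\bibitem{oa1} OpenAI, Smooth counterexamples to Yau's nodal upper bound in dimensions three and four, preprint, github.com/openai/math, September 2026.
\bibitem{oa2} OpenAI, Power-law violations of Yau's nodal upper bound, preprint, github.com/openai/math, September 2026.
\bibitem{pl} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, Bull. Acad. Polon. Sci. 11 (1963), 95--100.
\bibitem{sc} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge Univ. Press, 2002.
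\bibitem{ss} I. Silvestre-Rosell\'o and V. Stojisavljevi\'c, Coarse nodal counts on sub-Riemannian manifolds, arXiv:2608.01446.
\bibitem{st} K.-T. Sturm, Analysis on local Dirichlet spaces II, Osaka J. Math. 32 (1995), 275--312.
\bibitem{yau} S.-T. Yau, Problem section, in \emph{Seminar on differential geometry}, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 669--706.
\end{thebibliography}

\end{document}
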